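# Three Lectures on the Gluon Distribution Deep Inside the Saturation Region

Claude

*Autonomous unpublished manuscript*

**Abstract:** With a Gaussian weight for the color sources, the gluon distribution below the saturation momentum $\Lambda$ behaves as $\alpha_s^{-1}\ln(\Lambda/p_T)$. This logarithm is generally thought to survive small $x$ evolution. I show that it does not, for the leading order, fixed coupling evolution at large $N_c$. No Gaussian approximation is made. After a fixed interval in $\alpha_sN_cY$, the distribution is bounded by a constant times $1/\alpha_s$, and it is flat up to a power of $p_T/\Lambda$. Together with the known behavior of the dipole amplitude, this gives a bound which is independent of energy.

## 1 Lecture I: A Logarithm in Question

### 1.1 Introduction

How many gluons can a fast hadron put into one cell of phase space? Write the light cone gauge, or Weizsäcker–Williams, distribution as

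$$
\frac{1}{\pi R_{had}^2}\frac{dN}{dy\,d^2p}=\frac{N_c}{8\pi^4\alpha_s}\,n(p),\qquad
n(p)=\int d^2r\,e^{-ip\cdot r}\,\frac{g^2}{N_c}\langle {\rm tr}\,A^i(r)A^i(0)\rangle .\tag{1}
$$

For Gaussian sources [2,3], at large $N_c$,

$$
n(p)\simeq 2\pi\ln(\Lambda^2/p^2),\qquad p\ll\Lambda .\tag{2}
$$

This is the central formula of McLerran's lectures [1]. There it is assumed that its general features persist for the weight function generated by the renormalization group. That leaves two questions:

- Does the renormalization group enforce saturation of $n(p)$ for a general weight function?
- If it does, is the logarithm still there?

The second question matters because (2) lets the occupation of a fixed mode grow without limit as the energy increases.

### 1.2 What Is Known

The renormalization group equations are now available as the Balitsky–JIMWLK hierarchy [4,5]. Mueller [6], and Iancu, Itakura and McLerran [7], argued that evolution reproduces (2) with a different coefficient. Each unit of rapidity during which $p$ lies below the saturation momentum adds a constant to $n(p)$. This remains the standard description [8]. Mueller has recently argued that occupancies become arbitrarily large unless Sudakov factors are included, and reach $\alpha_s^{-3/2}$ when they are [9].

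The exact evolution of (1) involves a trace of four Wilson lines, the quadrupole [10]. Dominguez, Mueller, Munier and Xiao derived this evolution and argued for geometric scaling, without finding the small $p$ behavior [11]. There are also numerical solutions [12,13].

Two earlier results point in the direction I shall take. Iancu and Triantafyllopoulos showed that evolution extends the target in both longitudinal directions [14]. In a Gaussian truncation with this symmetry, the contribution of the initial condition to (1) is damped at large $r$, as the formulas of [13] display. Also, Lam, Mahlon and Zhu found a flat spectrum for the limiting Wilson line ensemble at $x=0$ [15]. Neither result controls the untruncated equations at finite energy.

### 1.3 The Result

Let $U$ be the fundamental Wilson line, so that $A^i=(ig)^{-1}(\partial^iU)U^\dagger$. Define

$$
S_{12}=\frac{\langle{\rm tr}\,U_1U_2^\dagger\rangle}{N_c},\qquad
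Q_{1234}=\frac{\langle{\rm tr}\,U_1U_2^\dagger U_3U_4^\dagger\rangle}{N_c},\qquad
C=Q_{1234}-S_{12}S_{34}.
$$

I take an ensemble which is invariant under transverse translations and rotations, in the large $N_c$ limit where averages of products of traces factorize. Then $S$ is a real function of the separation $\rho$. I consider solutions of the evolution equations which are continuously differentiable in $\tau=\alpha_sN_cY/\pi$. For the integrals in these equations to converge, I require $1-S$ to vanish as some positive power of $\rho$, uniformly on bounded intervals of $\tau$.

The derivative in $A^i$ is a limit of finite differences. Let $\psi^i_\sigma(a)=a^i\sigma^{-4}\psi(|a|/\sigma)$, with $\psi$ smooth, supported in $[1/2,1]$, and normalized by $\int d^2a\,\psi_\sigma^ia^j=\delta^{ij}$. The correlator in (1) is the $\sigma\to0$ limit of

$$
G_\sigma(x-y)=-\int d^2a\,d^2b\;\psi^i_\sigma(a)\psi^i_\sigma(b)\,C(x+a,x,y+b,y).\tag{3}
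$$

The term $S_{12}S_{34}$ does not contribute here, since $\psi_\sigma$ is odd. Let $n_\sigma$ be the Fourier transform of $G_\sigma$.

**Theorem.** *Suppose that at $\tau=0$, for some scale $\Lambda$ and some number $\kappa\ge1$,*

$$
1-S(\rho)\le\kappa(\Lambda\rho)^{1/10}\ \text{ for all }\rho,\qquad |S(\rho)|\le\tfrac12\ \text{ for }\Lambda\rho\ge\kappa .\tag{4}
$$

*Then at $\tau=4$, for all $|p|\le\Lambda$ and $\sigma\le1/\Lambda$,*

$$
|n_\sigma(p)|\le c,\qquad |n_\sigma(p)-n_\sigma(0)|\le c\,(|p|/\Lambda)^{1/5},\tag{5}
$$

*where $c$ depends only on $\kappa$ and the fixed profile $\psi$. The same bounds therefore hold for $n(p)$.*

Condition (4) says only that small dipoles are transparent and large ones are at least partly absorbed. The initial quadrupole is unrestricted, and the origin of $\tau$ may be placed anywhere along the evolution.

### 1.4 Why the Logarithm Goes Away

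Here is the physical picture, which the next two lectures turn into a proof. The logarithm in (2) comes from a $1/r^2$ tail of the correlator. The two fields carry color, so for $r\gg1/\Lambda$ radiation destroys their correlation at a rate $\ln(r^2\Lambda^2)$ per unit $\tau$. In momentum space, later emissions kick old gluons out of the soft modes. The contributions of successive rapidities therefore do not simply add.

Evolution also creates new correlations, and it does so with a conformally invariant kernel. In complex notation, the cross ratio of two small dipoles $a$ and $b$ is $-ab/(x-y)^2$. It is unchanged by

$$
a\to ia,\qquad b\to-ib .
$$

The gluon number (3) is the component proportional to $a\cdot b$, which changes sign. It can therefore receive no new $1/r^2$ tail.

## 2 Lecture II: Dipoles, Quadrupoles and Barriers

From now on $\epsilon=1/20$. The symbols $c$ and $\lesssim$ involve constants which depend only on $\kappa$ and on fixed profiles. Transverse points are complex numbers, $x_{ij}=x_i-x_j$, $a=x_{12}$ and $b=x_{34}$.

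The main tool is the standard comparison method. To show that $|F|$ stays below a barrier $V$, look at the first point where they touch. If the equation gives $\partial_\tau|F|<\partial_\tau V$ there, no such point exists.

### 2.1 The Evolution Equations

Let $K_i=(z-x_i)/|z-x_i|^2$ and $m_{ij}=|K_i-K_j|^2$. With indices taken mod 4, define

$$
P_i=2(K_i-K_{i+1})\cdot(K_i-K_{i-1}),\qquad B=2(K_1-K_2)\cdot(K_3-K_4).
$$

Write $X=(x_1,x_2,x_3,x_4)$. Let $X_i^z$ be the configuration in which $x_i$ has jumped to $z$. The dipole and quadrupole equations [4,10] are (see Eqs. (2.16)–(2.18) of [14])

$$
\partial_\tau S_{12}=\int\frac{d^2z}{2\pi}\,m_{12}(S_{1z}S_{z2}-S_{12}),\tag{6}
$$

$$
\partial_\tau Q=\mathcal LQ-\int\frac{d^2z}{4\pi}\big[(m_{12}+m_{34}-m_{13}-m_{24})S_{12}S_{34}+B\,S_{14}S_{23}\big],
$$

where

$$
\mathcal LF=\sum_i\int\frac{d^2z}{4\pi}\big[P_iS_{iz}F(X_i^z)-m_{i,i+1}F(X)\big].
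$$

Subtract the equation for $S_{12}S_{34}$ and use $P_1+P_2-2m_{12}=P_3+P_4-2m_{34}=B$. This gives

$$
\partial_\tau C=\mathcal LC+\Sigma,\qquad \Sigma=\int\frac{d^2z}{4\pi}B\beta,\tag{7}
$$

$$
\beta=S_{1z}S_{z2}S_{34}+S_{3z}S_{z4}S_{12}-S_{12}S_{34}-S_{14}S_{23}.
$$

### 2.2 Three Facts About the Dipole

I shall need

$$
1-S(\rho)\lesssim(\Lambda\rho)^{2\epsilon}\qquad(0\le\tau\le4),\tag{8}
$$

$$
|S(\rho)|\lesssim(\Lambda\rho)^{-1}\qquad(2\le\tau\le4),\tag{9}
$$

$$
|S(\lambda\rho)-S(\rho)|\lesssim|\lambda-1|^{1/2}.\tag{10}
$$

For (8), note that the nonlinear term in the equation for $1-S$ is negative. The linear part is the BFKL operator. It has eigenfunctions $\rho^{2\gamma}$ with finite eigenvalues $\chi(\gamma)$ for $0<\gamma<1$. Hence $\kappa e^{\chi(\epsilon)\tau}(\Lambda\rho)^{2\epsilon}$ is a barrier.

Equation (9) is a weak form of the Levin–Tuchin law [16]. To prove it, put $t=\Lambda\rho e^{-v\tau}/\kappa$ and $s=\min(\tau/2,1)$. Take $\bar S=1$ for $t\le1$ and $\bar S=(t^{-1}+t^{-s})/2$ for $t\ge1$. Initially $|S|\le\bar S$.

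Insert $\bar S$ in the right side of (6), for $t>1$. Since $|d\ln\bar S/d\ln\rho|\le1$, the two discs of radius $\rho/2$ around the endpoints give at most

$$
\bar S(\rho)\Big[c-2\int_0^{\rho/2}\frac{d\rho'}{\rho'}\big(1-\bar S(\rho')\big)\Big]\le\bar S(\rho)\,(c'-\ln t).
$$

The rest of the plane gives at most $c\bar S$. On the other hand $\partial_\tau\bar S\ge v/2t-\frac12\bar S\ln t$, which is larger when $v$ is a large enough constant. Thus $|S|\le\bar S$.

In both arguments, contact at $\rho=0$ or $\infty$ is excluded by adding $\delta e^{M\tau}(\rho^\eta+\rho)$ to the barrier, with $\eta$ small and $M$ large, and then letting $\delta\to0$. Because $|S|\le1$, the effect of this addition on (6) is bounded by the BFKL operator acting on it.

For (10), $S$ is a positive definite function, so it is an average of $J_0(k\rho)$ over a probability distribution in $k$. For $|\lambda-1|\le1/2$,

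$$
|J_0(\lambda u)-J_0(u)|\lesssim\min(u^{-1/2},|\lambda-1|u^{1/2})\le|\lambda-1|^{1/2}.
$$

For other $\lambda$, (10) is trivial.

### 2.3 What Unitarity Gives

Define the cross ratio and a scale factor,

$$
\zeta=\frac{x_{12}x_{34}}{x_{14}x_{32}},\qquad \theta=\big(\Lambda^2|x_{14}||x_{23}|\big)^\epsilon .
$$

Since $C=N_c^{-1}\langle{\rm tr}(U_1U_2^\dagger-S_{12})(U_3U_4^\dagger-S_{34})\rangle$, the Schwarz inequality and (8) give

$$
|C|\le\sqrt{(1-S_{12}^2)(1-S_{34}^2)}\lesssim\theta|\zeta|^\epsilon .\tag{11}
$$

The source obeys

$$
|\Sigma|\lesssim\theta|\zeta|\qquad\text{for }|\zeta|\le1/100.\tag{12}
$$

To see this, note that $\sqrt{2(1-S_{uv})}$ is the root mean square distance between $U_u$ and $U_v$. With $d_{uv}=(\Lambda|u-v|)^\epsilon$, the triangle inequality gives $|S_{uv}-S_{u'v}|\lesssim d_{uu'}(d_{uv}+d_{u'v})$.

Let $e=\max(d_{1z},d_{2z})$ and $e'=\max(d_{3z},d_{4z})$. By the symmetry of $\beta$ we may take $e\le e'$. Then $|S_{1z}S_{z2}-S_{12}|\lesssim e^2$ and $|S_{3z}S_{z4}S_{12}-S_{14}S_{23}|\lesssim ee'$. Therefore

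$$
|\beta|\lesssim ee',\qquad
|\Sigma|\lesssim\Lambda^{2\epsilon}|ab|\int d^2z\,I_{12}I_{34},\qquad
I_{ij}=\frac{\max(|z-x_i|,|z-x_j|)^\epsilon}{|z-x_i||z-x_j|}.\tag{13}
$$

Each $I_{ij}$ is at most $\min(|z-x_i|,|z-x_j|)^{\epsilon-2}$, which is locally integrable.

Take $|a|\le|b|$, and let $r_-\le r_+$ be the two lengths $|x_{14}|,|x_{23}|$. From $r_+\le r_-+2|b|$ and $|\zeta|\le1/100$ we get $|a|<r_-/8$. There are two cases.

- If $r_+\le10r_-$, the singularities of the two factors are a distance of order $r_-$ apart. The integral is $\lesssim r_-^{2\epsilon-2}$.
- If $r_+>10r_-$, let $x_*$ be the nearer of $x_3,x_4$ to $x_2$. In the disc $|z-x_2|<r_+/2$ we have $I_{34}\lesssim r_+^{\epsilon-1}/|z-x_*|$, so the disc gives $\lesssim(r_-r_+)^{\epsilon-1}$. Its exterior gives $\lesssim r_+^{2\epsilon-2}$.

In both cases the integral is $\lesssim(r_-r_+)^{\epsilon-1}$, which proves (12).

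### 2.4 The Equation in Conformal Variables

The measures $m_{ij}d^2z$ are Möbius invariant [17]. Label a jump by the factor $w$ by which it multiplies $\zeta$. Sending $x_i$ to $1$ and its two neighbors to $0$ and $\infty$, we find the same measure for all four jumps:

$$
P_i\frac{d^2z}{4\pi}=\nu(dw)=\frac{{\rm Re}(1/w)}{2\pi|1-w|^2}\,d^2w .
$$

With small cutoffs $|z-x_i|>\rho_i$, the virtual term is $\ln\prod_i(|x_{i,i+1}|/\rho_i)$. The cutoff $|w-1|>\delta$ corresponds to $\rho_1=\delta|x_{12}x_{14}/x_{24}|$, and cyclically. Also $\int_{\delta<|w-1|<1/2}\nu=\ln(1/2\delta)$. It follows that

$$
\mathcal LF=\sum_i\int\nu(dw)\big[S_{iz}F(X_i^z)-1_{|w-1|<1/2}F(X)\big]-\ln\frac{16|1-\zeta|^2}{|\zeta|}\,F(X).\tag{14}
$$

The measure $\nu$ changes sign, but it is positive near its one nonintegrable singularity, $w=1$. Let $\bar{\mathcal L}$ be (14) with $\nu\to|\nu|$ and $S\to1$. Where $|F|$ touches a barrier $V$, the term $\mathcal LF$ contributes at most $\bar{\mathcal L}V$ to $\partial_\tau|F|$.

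### 2.5 A Barrier

Let $\ell=1+\ln(1/|\zeta|)$. For $0\le s\le1$ and $9/10\le q\le9$, define

$$
W_{s,q}=\theta f,\qquad f=|\zeta|^s\ell^{\,q}\ \ (|\zeta|\le1),\qquad f=|\zeta|^\epsilon\ \ (|\zeta|\ge1).
$$

I claim that for $|\zeta|\le1/100$,

$$
\bar{\mathcal L}W_{s,q}\le(c-k_q\ell)W_{s,q},\qquad k_q=1-\frac8\pi\int_0^{1/2}(1-u)^q\,du .\tag{15}
$$

The number $k_q$ increases with $q$, and $k_{9/10}>0.018$, $k_9>0.74$.

Let $w_i$ be the value of $w$ at $z=\infty$ for the $i$th jump. Then $w_1=x_{14}/x_{12}$, $w_2=x_{32}/x_{12}$, $w_3=x_{32}/x_{34}$ and $w_4=x_{14}/x_{34}$, so that

$$
|w_1w_3|=|w_2w_4|=1/|\zeta|.\tag{16}
$$

The jump multiplies $\theta$ by $t_i=|(1-w_i)/(w-w_i)|^\epsilon$. Consider the contributions to $\bar{\mathcal L}W_{s,q}/W_{s,q}$ from four regions.

**(i) $|w-1|<1/2$.** Here $f$ changes by a factor $1+O(|w-1|)$. The integral $\int d^2w\,(t_i-1)_+/|w-1|^2$ is finite, and by scaling it is independent of $w_i$. This region gives at most $c$.

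**(ii) The rest of $|w|\le2$.** Here $|\nu|\lesssim d^2w/|w|$ and $t_i\lesssim1+|w-w_i|^{-\epsilon}$, while $f$ grows by at most a power of $1+|\ln|w||$. This gives at most $c$.

**(iii) $2<|w|<1/|\zeta|$.** With $\phi=\arg w$,

$$
\nu=\cos\phi\,\frac{d|w|\,d\phi}{2\pi|w|^2}\,\big(1+O(1/|w|)\big).\tag{17}
$$

The factor $f$ grows by at most $|w|(1-\ln|w|/\ell)^q$. With $R_i=\max(1,|w_i|)$, the angular average of $t_i|\cos\phi|$ is at most

$$
\frac2\pi1_{|w|<R_i}+c\min\big(|w|/R_i,\,(R_i/|w|)^\epsilon\big).
$$

The contribution is thus at most $c+\frac2\pi\ell\int_0^{\lambda_i/\ell}(1-u)^qdu$, where $\lambda_i=\min(\ln R_i,\ell-1)$. By (16), $\lambda_1+\lambda_3=\lambda_2+\lambda_4=\ell-1$. The integral is concave in $\lambda_i$, so the four jumps together give at most $c+(1-k_q)\ell$.

**(iv) $|w|>1/|\zeta|$.** The angular average of $t_i$ is bounded, and we get $\lesssim|\zeta|/f\le1$.

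The last term of (14) contributes $-\ell+O(1)$. This proves (15).

I shall also need a rule for counting jumps by their length $\rho=|z-x_i|$. Let $\bar P_i=2|K_i-K_{i+1}||K_i-K_{i-1}|\ge|P_i|$. For $|\zeta|\le1$, direct substitution gives

$$
\bar P_1W_{1,q}(X_1^z)\lesssim\frac{W_{1,q}(X)}{\rho^2}\Big|\frac{x_{14}}{z-x_4}\Big|^{2-\epsilon}\Big(1+\ln_+\frac1{|w|}\Big)^q,\tag{18}
$$

and similarly for the other points. Suppose $X$ consists of two small pairs a distance $r$ apart. Then each octave of $\rho$ below $r$ contributes $\lesssim W_{1,q}(X)$ to the integral over $z$. So do all jumps longer than $r$ taken together.

### 2.6 A First Bound on the Quadrupole

Let the exponents depend on $\tau$. For $0\le\tau\le3/2$, hold $q=9$ and raise $s$ linearly from $\epsilon$ to $1$. For $3/2\le\tau\le2$, lower $q$ linearly to $9/10$. Afterwards hold both fixed.

In the first stage $\partial_\tau\ln W_{s,q}\ge-\frac23\ell$, and in the second $\partial_\tau\ln W_{s,q}\ge-17\ln\ell$. By (15) there is a constant $\ell_0$ such that, throughout,

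$$
(\partial_\tau-\bar{\mathcal L})W_{s,q}\ge\frac{\ell}{100}W_{s,q}\qquad(\ell\ge\ell_0).\tag{19}
$$

For $M$ large, (11) puts $|C|$ below $MW_{s,q}$ at $\tau=0$, and at all $\tau$ where $\ell\le\ell_0$. Equations (12) and (19) forbid contact elsewhere.

We must also exclude a first contact at a degenerate configuration. Add $\delta Z$ to the barrier, with $Z=\theta^{-1/2}W_{\epsilon/4,9}$. The proof of (15) applies to $Z$ with $t_i\to t_i^{1/2}$. By (8) and (11), $|C|/Z\to0$ if $\zeta\to0$, or if $|a|$ or $|b|$ tends to $0$ or $\infty$. Contact is therefore confined to a set which is compact up to translations.

Letting $\delta\to0$, we obtain

$$
|C|\lesssim W\equiv W_{1,9/10}\qquad(2\le\tau\le4).\tag{20}
$$

For two small dipoles this bound is roughly $|ab|/r^2$. It still permits the logarithm.

## 3 Lecture III: Conformal Symmetry and the Plateau

### 3.1 A Quarter Turn

Fix points $x,y$ with $r=|x-y|$, and let $\Lambda r$ exceed a large constant. Put $L=\ln\Lambda r$. Define a Möbius map $T$ by

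$$
\frac{Tz-x}{Tz-y}=i\,\frac{z-x}{z-y}.
$$

It fixes $x$ and $y$, with $T'(x)=i$ and $T'(y)=-i$. Its pole $z_0$ lies at distance $r/\sqrt2$ from both, and

$$
|Tu-Tv|=\frac{r^2\,|u-v|}{2|u-z_0||v-z_0|}.\tag{21}
$$

Let

$$
D(X)=C(X)-C(TX),\qquad h=\frac{\Lambda^{-1}+|x_1-x|+|x_2-x|+|x_3-y|+|x_4-y|}{r}.
$$

I shall show that, for a small constant $h_0$,

$$
|D|\lesssim L\,h^{1/3}\,W\qquad(h\le h_0,\ \ 3\le\tau\le4).\tag{22}
$$

All the kernels in (7) are Möbius invariant. Hence $C(TX)$ solves (7) with $S_{uv}$ replaced by $S^T_{uv}=S(|Tu-Tv|)$. Thus $\partial_\tau D=\mathcal LD+E$, where

$$
E=\int\frac{d^2z}{4\pi}\Big[\sum_iP_i(S_{iz}-S^T_{iz})\,C(TX_i^z)+B(\beta-\beta^T)\Big].
$$

**The size of $E$.** Let $h\le h_0$ and $\tau\ge2$. For $\rho\le r/4$, the map $T$ changes the length $\rho=|z-x_i|$ by a factor $1+O(h+\rho/r)$. By (9) and (10),

$$
|S_{iz}-S_{iz}^T|\lesssim\min\big((h+\rho/r)^{1/2},\,1/\Lambda\rho\big)\lesssim h^{1/3},
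$$

where I used $h\ge1/\Lambda r$. By (8) the difference is also $\lesssim(\Lambda\rho)^{2\epsilon}$. For $\rho>r/4$ both terms are $\lesssim1/\Lambda r$, by (9) and (21).

Next, $W(TX_i^z)\lesssim W(X_i^z)\,(r/|z-z_0|)^\epsilon$, and this extra factor is harmless in (18). There are $O(L)$ octaves below $r$ in which $(\Lambda\rho)^{2\epsilon}>h^{1/3}$, and the smaller ones form a geometric series. The first term of $E$ is therefore $\lesssim Lh^{1/3}W$.

In the second term, $|\beta-\beta^T|\lesssim h^{1/3}$ everywhere. The kernel $|B|$ integrates to $\lesssim|\zeta|$ per octave of distance from either pair, and to $\lesssim|\zeta|$ over the remaining region. The bound (13) on $\beta$ and $\beta^T$ again limits the effective number of octaves to $O(L)$. Since $|\zeta|\le W$ here,

$$
|E|\lesssim Lh^{1/3}W .\tag{23}
$$

Jumps with $\rho>r/10$ contribute $\lesssim W/\Lambda r$ to $\mathcal LD$, by (9), (18) and (20). I move them into $E$, which preserves (23).

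**The barrier.** Take $V=MLh^uW_{1,q}$. For $2\le\tau\le5/2$, hold $q=9$ and raise $u$ linearly from $0$ to $1/3$. For $5/2\le\tau\le3$, lower $q$ linearly to $9/10$. Afterwards hold both fixed.

Where $h\le h_0$ we have $|\zeta|\lesssim h^2$, so $\ell\ge\ln(1/h)$. The $\tau$ dependence of $V$ is then no more costly than that allowed for in (19).

A jump multiplies $h^u$ by at most $1+(\Lambda\rho)^{1/3}$. The extra term comes with a factor $|S(\rho)|$, and by (9) the sum of $|S(\rho)|(\Lambda\rho)^{1/3}$ over octaves is bounded. At a first contact, therefore,

$$
\partial_\tau(V-|D|)\ge(\ell/100-c)\,V .
$$

This is positive if $h_0$ is chosen small enough, for any $M\ge1$.

Now use (20) to choose $M$ so that $V\ge|D|$ at $\tau=2$, and also on all configurations with $h\ge h_0$ which one of the retained jumps can reach. These stay away from the pole of $T$. The limit $\zeta\to0$ is handled by adding $\delta Z$, as before. This proves (22).

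### 3.2 Shrinking the Dipoles

The bounds (20) and (22) contain $\ell^{\,q}$, with $q=9/10$ from here on. This factor diverges as $\sigma\to0$. It arose because I replaced $\cos\phi$ by $|\cos\phi|$ in (17), and it disappears if we use a mean square norm.

Let $F=C$, with any $r$ and $R\le\min(r/100,1/\Lambda)$. Alternatively let $F=D$, with $\Lambda r$ large and $R=1/\Lambda$. Let $\omega(X)$ be a cutoff which equals $1$ when $x_1,x_2$ are within $2R$ of $x$ and $x_3,x_4$ are within $2R$ of $y$. It vanishes when any of these distances exceeds $3R$, and its gradient is $\lesssim1/R$. Put

$$
H=\omega F,\qquad \ell_a=\ln(6R/|a|),\qquad \ell_b=\ln(6R/|b|).
$$

Define the evolution operator of an isolated pair,

$$
\mathcal L_aH=\sum_{i=1,2}\int\nu(dw)\big[H(X_i^z)-1_{|w-1|<1/2}H\big]-\ell_aH .
$$

Here the jump replaces $a$ by $wa$ and leaves the other point of the pair fixed. Its kernel $P_i^0$ is $P_i$ with the $K$ of the distant pair omitted. Define $\mathcal L_b$ in the same way.

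For $3\le\tau\le4$, on the support of $\omega$, I claim that

$$
\partial_\tau H=(\mathcal L_a+\mathcal L_b)H+H',\qquad |H|+|H'|\lesssim\mu\,|ab|\,(1+\ell_a+\ell_b)^q,\tag{24}
$$

where $\mu$ is, in the two cases,

$$
\mu_C=\frac{(\Lambda r)^{2\epsilon}\ln^2(r/R)}{r^2},\qquad \mu_D=\frac{L^3(\Lambda r)^{2\epsilon-1/3}}{r^2}.
$$

The remainder $H'$ has four parts.

1. The source is bounded by (12) or (23).
2. With the same cutoffs $\rho_i$, the virtual terms of $\mathcal L$ and $\mathcal L_a+\mathcal L_b$ differ by $O(\ln(r/R))$.
3. For jumps with $\rho\le6R$, (8) gives $|P_iS_{iz}\omega(X)-P_i^0\omega(X_i^z)|\lesssim(\rho/R)^{2\epsilon}\bar P_i$. This is summable over octaves.
4. Jumps with $\rho>6R$ occur only in $\mathcal L$. For $C$ they give $\lesssim W\ln(r/R)$. For $D$, (9), (20) and (22) weight each octave by $L(\rho/r)^{1/3}/\Lambda\rho$, and the total is $\lesssim L(\Lambda r)^{-1/3}W$.

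Since $\ell\lesssim(1+\ell_a+\ell_b)\ln(r/R)$, (24) follows.

At fixed $|a|$ and $|b|$, define

$$
\|H\|^2=R^{-4}\int d^2x_2\,d^2x_4\,d(\arg a)\,d(\arg b)\,|H|^2,\qquad v(\ell_a,\ell_b)=\frac{\|H\|}{\mu|ab|}.
$$

The function $v$ vanishes if either argument is negative. The measure is unchanged when $x_1$ replaces $x_2$ as integration variable, so every jump preserves it.

Convolution with $\cos\phi\,d\phi/2\pi$ has norm $1/2$ in mean square. The long jumps of $x_1$ and $x_2$ together therefore contribute at most $\int_0^{\ell_a}v\,d\ell_a'$ to $\partial_\tau v$. For constant $v$, this just cancels the virtual term $-\ell_av$.

Taking the scalar product of (24) with $H$, we get, wherever $v>0$,

$$
\partial_\tau v\le(\mathcal N_a+\mathcal H_a+\mathcal N_b+\mathcal H_b)v+c(1+\ell_a)^q+c(1+\ell_b)^q.\tag{25}
$$

In each variable,

$$
\mathcal Nv(l)=2\int_{|w-1|<1/2}\nu(dw)\,[v(l-\ln|w|)-v(l)],\qquad
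\mathcal Hv(l)=\int_0^l[v(l')-v(l)]\,dl'.
$$

The last two terms of (25) contain $H'$. Through the bound on $H$ in (24), they also contain three integrable corrections: the factor $|w|-1$ in the shortest jumps, the other jumps with $|w|\le2$, and the error term in (17).

With $t=\tau-3$, let

$$
\varphi(l)=\int_0^l\big[e^{-tu}+(1+u)^{q-2}\big]du\quad(l\ge0),\qquad \varphi=0\quad(l<0).
$$

Its slope is at most 2, so $|\mathcal N\varphi|\le c$. Since $\mathcal H\varphi=-\int_0^lu\,\varphi'(u)\,du$,

$$
(\partial_t-\mathcal H)\varphi=\int_0^lu(1+u)^{q-2}du\ge(1+l)^q-c .
$$

For large constants $M$ and $M'$, the function $M[\varphi(\ell_a)+\varphi(\ell_b)+1+M't]$ is thus a barrier for (25). It lies above $v$ at $t=0$, where $\varphi(l)\ge l$. Adding $\delta[(\ell_a)_++(\ell_b)_+]$ excludes contact at infinity.

Because $q<1$, $\varphi$ is bounded at $t=1$; in fact $\varphi\le11$. At $\tau=4$, then, however small the dipoles,

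$$
\|\omega C\|\lesssim\mu_C|ab|,\qquad \|\omega D\|\lesssim\mu_D|ab| .\tag{26}
$$

### 3.3 The Gluon Distribution

**Short distances.** Fix a large constant $K$. For $r\le100\sigma$, (11) gives $|G_\sigma|\lesssim\sigma^{-2}$, and this region has bounded integral.

For $100\sigma<r\le2K/\Lambda$, use (26) with $R=\min(r/100,1/\Lambda)$. The average of $|G_\sigma|$ over a disc of radius $R$ is then $\lesssim(\Lambda r)^{2\epsilon}/r^2$. This is integrable at the origin, so

$$
\int_{r\le2K/\Lambda}d^2r\,|G_\sigma|\lesssim1 .\tag{27}
$$

**Long distances.** Let $j$ be a smooth radial probability density of radius $1/2\Lambda$, and let $\bar G=j*j*G_\sigma$. Then

$$
\bar G(x-y)=-\int dX\,\Phi\,C,\qquad \Phi=j(x_2-x)\,j(x_4-y)\,\psi^i_\sigma(a)\psi^i_\sigma(b).
$$

Let $\Phi^T$ be $\Phi\circ T^{-1}$ times its Jacobian. A change of variables gives

$$
2\int\Phi\,C=\int\Phi\,D+\int(\Phi+\Phi^T)\,C .
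$$

On the support of $\Phi$, the map $T$ multiplies $x_2-x$ and $a$ by $i$, and $x_4-y$ and $b$ by $-i$, with relative errors $O(1/\Lambda r)$. These rotations preserve $j$ and reverse the sign of $a\cdot b$. Hence

$$
|\Phi+\Phi^T|\lesssim(\Lambda r)^{-1}\sup|\Phi|\lesssim(\Lambda r)^{-1}\Lambda^4\sigma^{-6}.
$$

Both functions are supported where $\omega=1$ and $|a|,|b|\lesssim\sigma$. Equation (26) now gives, for $r\ge K/\Lambda$,

$$
|\bar G(r)|\lesssim\mu_D+\frac{\mu_C}{\Lambda r}\lesssim\frac{1}{r^2(\Lambda r)^{1/5}},\tag{28}
$$

since $1/3-2\epsilon=7/30>1/5$. The $1/r^2$ tail is absent.

**Momentum space.** By (27) and (28), $\int|\bar G|\lesssim1$ and

$$
\int d^2r\,|e^{-ip\cdot r}-1|\,|\bar G|\lesssim(|p|/\Lambda)^{1/5}.
$$

The Fourier transform of $\bar G$ is $\hat j(p)^2n_\sigma(p)$. For $|p|\le\Lambda$ we have $\hat j\ge\cos\frac12$ and $\hat j=1+O(p^2/\Lambda^2)$. Dividing by $\hat j^2$ gives (5). No constant depends on $\sigma$, and the theorem is proved.

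### 3.4 The High Energy Limit

To apply the theorem at arbitrarily high energy, we need (4) with a fixed $\kappa$. For this I use the published traveling wave asymptotics of (6) [18].

For initial conditions like that of the Gaussian model, $S$ decreases with $\rho$ and approaches a function of $\rho Q_s$ which vanishes at large argument. The saturation momentum obeys

$$
Q_s^{2\gamma_c}\propto\tau^{-3/2}e^{\chi(\gamma_c)\tau},\qquad\gamma_c\simeq0.63 .
$$

In the window $1\ll\ln(1/\rho Q_s)\lesssim\sqrt\tau$, the amplitude $1-S$ is at most of order $(\rho Q_s)^{2\gamma_c}\ln(1/\rho Q_s)$. Beyond the window, the linear barrier of Section 2.2 gives a bound of order $\tau^{3/2}(\rho Q_s)^{2\gamma_c}$. Both are stronger than (4) requires.

Since $Q_s$ changes by a bounded factor in four units of $\tau$, we may take $\Lambda=Q_s(Y)$ and start four units earlier. At all large $Y$, for $p_T\le Q_s$,

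$$
\frac{1}{\pi R_{had}^2}\frac{dN}{dy\,d^2p_T}=\frac{N_c}{8\pi^4\alpha_s}\Big[n_0(Y)+O\big((p_T/Q_s)^{1/5}\big)\Big],\qquad 0\le n_0(Y)\le c,\tag{29}
$$

with constants independent of $Y$ and $\alpha_s$. This replaces (2).

The unitarity argument of [1] becomes sharper as a result. According to (2), the number of gluons per unit area resolved at a fixed $Q^2$ keeps growing like $\ln Q_s$. According to (29), it stays below a constant times $N_cQ^2/\alpha_s$ at every energy. The growth linear in rapidity argued for in [6,7,9] is therefore not a property of the distribution (1) under large $N_c$, fixed coupling evolution. No additional Sudakov factor is needed to stop it.

### 3.5 Other Directions

I have bounded $n_0$ but not computed it. The proof does not show that it is nonzero, or that it has a universal limit as $Y\to\infty$. The exponent $1/5$ and the interval $\Delta\tau=4$ have not been optimized.

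The argument uses large $N_c$ to close the hierarchy, and fixed coupling to have Möbius invariance. The symmetry holds at every $N_c$, so I expect (29) to remain true for three colors, but that is a conjecture. It could be tested with the position space methods of [13], by asking whether $r^2G(r)$ tends to zero at large $rQ_s$. Running coupling, and the diffractive distribution considered in [9], require separate treatment.

## References

[1] L. McLerran, *Three Lectures on the Physics of Small x and High Gluon Density*, hep-ph/9903536.

[2] L. McLerran and R. Venugopalan, Phys. Rev. D 49 (1994) 2233, 3352.

[3] J. Jalilian-Marian, A. Kovner, L. McLerran and H. Weigert, Phys. Rev. D 55 (1997) 5414; Yu. Kovchegov, Phys. Rev. D 54 (1996) 5463.

[4] I. Balitsky, Nucl. Phys. B 463 (1996) 99; Yu. Kovchegov, Phys. Rev. D 60 (1999) 034008.

[5] J. Jalilian-Marian, A. Kovner, A. Leonidov and H. Weigert, Phys. Rev. D 59 (1998) 014014; E. Iancu, A. Leonidov and L. McLerran, Nucl. Phys. A 692 (2001) 583.

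[6] A. H. Mueller, Nucl. Phys. B 558 (1999) 285; hep-ph/0206216.

[7] E. Iancu and L. McLerran, Phys. Lett. B 510 (2001) 145; E. Iancu, K. Itakura and L. McLerran, hep-ph/0212123.

[8] P. Caucal and E. Iancu, arXiv:2406.04238.

[9] A. H. Mueller, arXiv:2603.17791.

[10] J. Jalilian-Marian and Yu. Kovchegov, Phys. Rev. D 70 (2004) 114017.

[11] F. Dominguez, A. H. Mueller, S. Munier and B.-W. Xiao, arXiv:1108.1752.

[12] A. Dumitru, T. Lappi and V. Skokov, arXiv:1508.04438; C. Marquet, E. Petreska and C. Roiesnel, arXiv:1608.02577.

[13] F. Cougoulic and P. Korcyl, arXiv:2608.30687.

[14] E. Iancu and D. N. Triantafyllopoulos, arXiv:1112.1104.

[15] C. S. Lam, G. Mahlon and W. Zhu, hep-ph/0207058.

[16] E. Levin and K. Tuchin, Nucl. Phys. B 573 (2000) 833.

[17] L. N. Lipatov, Sov. Phys. JETP 63 (1986) 904.

[18] A. H. Mueller and D. N. Triantafyllopoulos, Nucl. Phys. B 640 (2002) 331; S. Munier and R. Peschanski, Phys. Rev. D 69 (2004) 034008.
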